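\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newcommand{\hC}{\hat{\mathbb C}}
\begin{document}
\title{A short proof that generic hyperbolic rational maps\\ with Cantor Julia sets are strongly Cantor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be a hyperbolic rational map whose Julia set is a Cantor set.
Kameyama proved that, under an explicit generic condition on the critical orbits, some closed disc without critical values contains its own inverse image.
We give a short proof of this theorem.
It repeats a single move, which enlarges a forward invariant disc along a segment, and it treats attracting and superattracting fixed points together.

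We also give short proofs that the shift locus is connected, that its generic members are qc-conjugate, and that Kameyama's quartic example has no such disc.
\end{abstract}

\section{Introduction}

This paper is about the discs from which Cantor Julia sets are built.
Let $f:\hC\to\hC$ be a rational map of degree $d\ge2$, with Julia set $J$ and Fatou set $F$.
The word `attracting' will include `superattracting'.

The usual way to see that $J$ is a Cantor set is to find a disc on which the $d$ inverse branches of $f$ are defined and act as contractions.
For $z^2+c$ with $c$ outside the Mandelbrot set, a suitable equipotential bounds such a disc.
For a general rational map there is no obvious candidate.
The following terms are taken from Kameyama \cite{Ka}.

\begin{defi}
The map $f$ is {\em Cantor} if $J$ is a Cantor set.
It is {\em s-Cantor (strongly Cantor)} if $f^{-1}(\overline D)\subset\overline D$ for some closed topological disc $\overline D$ without critical values.
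The {\em shift locus} $S_d$ consists of the hyperbolic Cantor maps in the space $\mathrm{Rat}_d$ of rational maps of degree $d$.
\end{defi}

A Cantor set does not separate the sphere.
So for $f\in S_d$ the Fatou set is connected, and it is the basin of a single attracting fixed point $p$, which attracts every critical point.
We consider three questions, all answered in \cite{Ka}.

\begin{description}
\item[Q1] Is a generic $f\in S_d$ s-Cantor? (Yes.)
\item[Q2] Is $S_d$ connected, and are its generic members conjugate on $\hC$? (Yes.)
\item[Q3] Is every $f\in S_d$ s-Cantor? (No.)
\end{description}

The answer to Q1 is the main theorem of \cite{Ka} (Theorem 2 there).
Its proof orders the components of the iterated preimages of an annulus as a tree, and deforms an invariant disc so that each critical point moves toward the root.
The arcs along which the disc is deformed come from a double induction with half Dehn twists.

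The closest earlier work is due to Makienko \cite{Ma} and Przytycki \cite{Pr}, and concerns a fixed point with nonzero multiplier.
When the critical values have disjoint orbits, Makienko found an invariant disc which contains them and on which $f$ is injective; we rely on the account in \cite[Remark 1.3]{Pr}.
Przytycki first perturbs $f$, and then changes the map repeatedly, dragging the critical values along chains of gradient lines of the squared modulus of the Koenigs function.
He concludes that every component of $S_d$ contains a polynomial.
With the connectedness of the polynomial shift locus \cite{DP}, this already implies that $S_d$ is connected.
For $d=2$, see also \cite{GK}.

\medskip

In Section 3 we prove the following.

\medskip\noindent
{\bfseries Theorem \ref{th:main}.}
Let $f\in S_d$. If the orbits of the critical values other than $p$ are pairwise disjoint and avoid $p$, then $f$ is s-Cantor.

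\medskip

This contains Kameyama's theorem, which assumes that no two critical orbits meet and that no critical point other than $p$ lands on $p$.
Here several critical points may share a critical value, which may be $p$.
Local degrees are arbitrary.

For the proof, we push a finger out of an invariant disc along a short segment.
We perform the same push near a forward image of the segment and near all the univalent pullbacks of that image.
The resulting disc is again invariant, and finitely many such moves collect all the critical values.
The segments come from any polygonal path in general position.
So no special route has to be found, no combinatorial distance has to decrease, and the map is never changed.

Deforming an invariant disc by fingers is Kameyama's strategy, and a level function on the basin is used in \cite{Pr}.
Spreading a deformation along grand orbits is a standard device \cite{GK,McS,PT}.
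What we add is the observation that a push which only {\em enlarges} the disc need not be lifted through critical points.

Sections 4 and 5 give short proofs of Kameyama's answers to Q2 and Q3.
They are not needed for Theorem \ref{th:main}.

\medskip\noindent
{\bfseries Theorem \ref{th:conn} and Corollary \ref{cor:qc}.}
$S_d$ is connected, and the maps in an open dense subset of $S_d$ are all qc-conjugate on $\hC$.

\medskip\noindent
{\bfseries Theorem \ref{th:ex}.}
There is $f\in S_4$ such that $f^2$ is s-Cantor and $f$ is not.

\medskip

The remaining results of \cite{Ka}, such as those on coding trees, on parabolic maps and on examples of higher degree, are not treated here.

\section{Preliminary}

We collect two definitions and three elementary facts.
For Koenigs and B\"ottcher coordinates and for hyperbolicity, see \cite{Mi}.

\begin{defi}
A {\em trap} for $f$ is a Jordan domain $W\subset\hC$ with smooth boundary such that $f(\overline W)\subset W$.
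It is {\em full} if it contains every critical value.
\end{defi}

By the Schwarz lemma, a trap $W$ contains an attracting fixed point which attracts all of $\overline W$.
In particular, $p\in W$ and $\overline W\subset F$ when $f\in S_d$.

\begin{prop}\label{prop:full}
If $f$ has a full trap, then $f$ is s-Cantor and belongs to $S_d$, and $f|_J$ is conjugate to the one-sided full shift on $d$ symbols.
\end{prop}

\begin{proof}
This is classical.
Let $W$ be a full trap and $D=\hC-\overline W$.
Then $\overline D$ contains no critical value, and $f^{-1}(\overline D)\subset D$.
All critical orbits converge to the fixed point in $W$, so $f$ is hyperbolic.
The $d$ inverse branches map $\overline D$ onto disjoint compact subsets of $D$.
Hence they contract the hyperbolic metric of $D$ uniformly, and they code their limit set $J$ by the full shift.
\end{proof}

The next lemma is the usual finger move.

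\begin{lemma}\label{lem:finger}
Let $W$ be a Jordan domain with smooth boundary, $B$ a connected open set which meets $W$, and $x\in B$.
Then there is a diffeomorphism $h$ of $\hC$, with compact support in $B$, such that $h(W)\supset W\cup\{x\}$.
\end{lemma}

\begin{proof}
If $x\in W$, take the identity.
If $x\in\partial W$, push $\partial W$ slightly outward near $x$.
Otherwise let $E$ be the component of $B-\overline W$ containing $x$.
Since $B$ is connected, $\partial E$ contains a point of $B\cap\partial W$.
Push $\partial W$ slightly outward there, so that the image of $W$ contains a point $x'\in E$.
Then move $x'$ to $x$ by a diffeomorphism with compact support in $E$.
\end{proof}

\begin{defi}
A set $X\subset\hC$ is {\em free} if, for $z,w\in X$ and $m,n\ge0$,
$$f^m(z)=f^n(w)\quad\Longrightarrow\quad z=w\ \text{ and }\ m=n.$$
\end{defi}

Until the end of Section 3, let $f\in S_d$, normalized so that $p=\infty$.
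Let $V$ be the set of critical values other than $p$.
Since $p$ is the only periodic point in $F$, the hypothesis of Theorem \ref{th:main} says exactly that $V$ is free.

\begin{lemma}\label{lem:path}
Suppose that $V$ is free.
Let $v\in V$, and let $W$ be a trap.
Then $v$ is joined to a point of $W$ by a polygonal path in $F-\{\infty\}$ such that $\alpha\cup V$ is free for each of its sides $\alpha$.
\end{lemma}

\begin{proof}
The iterated preimages of $p$ do not accumulate in $F$.
Removing them from $F$ leaves a connected open set $F^*\subset\mathbb C$, which contains $v$.
Let $\varphi$ be a local coordinate with $\varphi(p)=0$ in which $f$ is $z\mapsto\lambda z$ or $z\mapsto z^\delta$.
Near $p$ set
$$L=\frac{\log|\varphi|}{\log|\lambda|}\qquad\text{or}\qquad L=\frac{\log\log(1/|\varphi|)}{\log\delta},$$
respectively.
Then $L\circ f=L+1$.
This equation extends $L$ to a real analytic function on $F^*$, which is constant on no open set.

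Let $Z$ be the countable set $\bigcup_{m,n\ge0}f^{-m}(f^n(V))$.
Take a polygonal path in $F^*$ with vertices $z_0=v,z_1,\dots,z_k\in W$.
Move $z_1,\dots,z_k$ slightly, one after another, so that $L(z_i)\ne L(z_{i-1})$ and $(z_{i-1},z_i]\cap Z=\emptyset$.
This is possible because the first condition is open and dense, and the second excludes only countably many directions.
Now $L$ is analytic and nonconstant on each closed side.
After a finite subdivision, $L$ is strictly monotone and varies by less than $1$ on each side $\alpha$.

Suppose $f^m(z)=f^n(w)$ with $z,w\in\alpha\cup V$.
If both points are on $\alpha$, then $L(z)-L(w)=n-m$, which forces $m=n$ and $z=w$.
If one of them is in $V$, then both are in $Z$.
The path meets $Z$ only at $v$, so both are in the free set $V$.
\end{proof}

\section{Generic maps are strongly Cantor}

\begin{theorem}\label{th:main}
Let $f\in S_d$, with attracting fixed point $p$.
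Suppose that the orbits of the critical values other than $p$ are pairwise disjoint and avoid $p$.
Then $f$ has a full trap. In particular, $f$ is s-Cantor.
\end{theorem}

The theorem follows by repeating one move.

\begin{lemma}\label{lem:move}
Let $W$ be a trap, and $\alpha\subset F-\{\infty\}$ a segment from a point of $W$ to a point $x$.
If $\alpha\cup V$ is free, then some trap contains $x$ and $W\cap V$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:main}]
A small round disc about $p$ is a trap.
Given a trap $W$ and $v\in V-W$, take the path of Lemma \ref{lem:path}, and apply Lemma \ref{lem:move} to its sides in turn, starting from $W$.
We obtain a trap containing $v$ and $W\cap V$.
Since $V$ is finite, some trap contains $V$.
It also contains $p$, so it is full.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:move}]
{\em Step 1. A neighborhood of $\alpha$.}
Fix $N\ge1$ with $f^N(\alpha)\subset W$.
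By freeness, the arcs $f^n(\alpha)$, $n\ge1$, avoid $V$ and $p$, so $f^N$ has no critical point on $\alpha$.
Also $f^N$ is injective on $\alpha$, and hence on a neighborhood of $\alpha$.
Let $B$ be the $\varepsilon$-neighborhood of $\alpha$, and $B'=f^N(B)$.
For small $\varepsilon$ we have:
\begin{enumerate}
\item[(a)] $f^N$ is injective on $\overline B$, and $\overline{B'}\subset W-\{p\}$;
\item[(b)] $f^j(B')\cap B'=\emptyset$ for all $j\ge1$;
\item[(c)] if $v\in V$ and $f^j(v)\in B'$ for some $j\ge0$, then $v\in\alpha$.
\end{enumerate}
Indeed, by freeness (b) and (c) hold with the compact set $f^N(\alpha)$ in place of $B'$.
Only finitely many $j$ matter, because $f^j\to p$ locally uniformly on $F$.

\medskip
{\em Step 2. Copies of $B$.}
A {\em copy} is a component $C$ of $f^{-j}(B')$, for some $j\ge0$, on which $f^j$ is injective.
By (b), $j$ is determined by $C$, and distinct copies are disjoint.
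By (a), both $B$ and $B'$ are copies, and a compact subset of $F$ meets only finitely many copies.
Each copy comes with a conformal isomorphism
$$\theta_C=(f^N|_B)^{-1}\circ f^j:C\to B.$$
If $C\ne B'$, then $f(C)$ is a copy and $\theta_{f(C)}\circ f=\theta_C$.
A copy other than $B$ is simply connected, and by (a) and (c) it contains no critical value.
Therefore
\begin{equation}\label{eq:lift}
\text{if $f(z)$ is in a copy other than $B$, then $z$ is in a copy other than $B'$.}
\end{equation}

\medskip
{\em Step 3. The new trap.}
Take $h$ from Lemma \ref{lem:finger}.
Define $H=\theta_C^{-1}\circ h\circ\theta_C$ on each copy $C$, and $H=\mathrm{id}$ on the rest of $F$.
Then $H$ is a diffeomorphism of $F$ which preserves each copy and equals $h$ on $B$.
As $h(W)\supset W\cup\{x\}$, we have $x\in H(W)$, and
\begin{equation}\label{eq:keep}
\text{a point of $W$ which is in no copy other than $B$ belongs to $H(W)$.}
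\end{equation}
In particular $W\cap V\subset H(W)$.
It remains to show that $H(W)$ is a trap, that is, $f(H(z))\in H(W)$ for every $z\in\overline W$.

If $z$ is in a copy other than $B'$, then $f(H(z))=H(f(z))\in H(W)$.

Otherwise $z$ is in $B'$ or in no copy, and the same is true of $z'=H(z)$.
Either $z'\in B'\subset W$ or $z'=z$, so $f(z')\in W$.
By (\ref{eq:lift}), $f(z')$ is in no copy other than $B$.
By (\ref{eq:keep}), $f(z')\in H(W)$.
\end{proof}

\section{Connectedness of the shift locus}

Hyperbolic maps form an open set, and nearby hyperbolic maps are conjugate on their Julia sets \cite{MSS}.
Thus $S_d$ is open.
Let $G_d$ be the set of $f\in S_d$ whose critical values are $2d-2$ distinct points forming a free set.

\begin{theorem}\label{th:conn}
The maps with a full trap form a dense path-connected subset of $S_d$.
Hence $S_d$ is connected, and every $f\in S_d$ is conjugate on $J$ to the one-sided full shift.
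\end{theorem}

\begin{cor}\label{cor:qc}
$G_d$ is connected, and is open and dense in $S_d$.
Any two of its members are qc-conjugate on $\hC$.
\end{cor}

Density comes from the following lemma.

\begin{lemma}\label{lem:dense}
For any $f\in\mathrm{Rat}_d$ there are M\"obius maps $M$, arbitrarily close to the identity, such that the set of critical values of $M\circ f$ is free for $M\circ f$.
\end{lemma}

\begin{proof}
Choose the coordinate so that $f(0)\ne\infty$ and neither $f(0)$ nor $\infty$ is a critical value.
The critical values of $f_t=tf$ are the points $tv$, where $v$ is a critical value of $f$.
For small $t$, the map $f_t$ has a fixed point $p_t=tf(0)+O(t^2)$, and induction on $n$ gives
$$f_t^n(tv)-p_t=f'(0)^n\,(v-f(0))\,t^{n+1}+O(t^{n+2}).$$
These leading terms are nonzero, and distinct for distinct pairs $(v,n)$.
So the meromorphic functions $t\mapsto f_t^n(tv)$ on $\mathbb C-\{0\}$ are pairwise distinct.
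Their values are then pairwise distinct for all but countably many $t$, and we take such a $t$ near $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:conn}]
Density follows from Lemma \ref{lem:dense} and Theorem \ref{th:main}.
The claim on the shift then follows from Proposition \ref{prop:full} and the stability just quoted.
We join any two maps with full traps by a path of such maps.

\medskip
{\em Step 1. Making the trap round.}
This is a standard kind of surgery; see \cite{BF}.
Let $W$ be a full trap for $f$, let $\phi:\mathbb D\to W$ be a Riemann map, and write $W_r=\phi(r\mathbb D)$.
Choose $r<s<1$ so that $W_r$ contains $f(\overline W)$ and the critical values.
For $1/6\le t\le1$, let $\chi_t$ be the qc-map which is $z\mapsto tz$ on $W_r$ in the coordinate $\phi$, is the identity outside $W_s$, and interpolates linearly along radii on $A=W_s-W_r$.
Let $\nu_t$ be its Beltrami coefficient, and $g_t=\chi_t\circ f$.

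The sets $f^{-n}(A)$, $n\ge1$, are disjoint from each other and from $W$.
Set $\mu_t=(f^n)^*\nu_t$ on $f^{-n}(A)$ for $n\ge1$, and $\mu_t=0$ elsewhere.
Then $g_t^*\mu_t=\mu_t$, since both sides equal $f^*\nu_t$ on $f^{-1}(W)$ and $f^*\mu_t$ off it.
The measurable Riemann mapping theorem with parameters \cite{AB} gives qc-maps $\psi_t$ with coefficient $\mu_t$, fixing $0,1,\infty$ and depending continuously on $t$.
So $f_t=\psi_t\circ g_t\circ\psi_t^{-1}$ is a path in $\mathrm{Rat}_d$ with $f_1=f$.
The map $\psi_t$ is conformal on $W$, and $\psi_t(W_{tr})$ contains $f_t(\psi_t(\overline W))$ and the critical values of $f_t$.
Hence $\psi_t(W_s)$ is a full trap for $f_t$.

Let $\Phi=\psi_{1/6}\circ\phi$.
In a suitable M\"obius coordinate, $\Phi$ omits $\infty$, $\Phi(0)=0$ and $\Phi'(0)=1$.
Koebe's one-quarter and growth theorems give $\Phi(\frac16\mathbb D)\subset\frac14\mathbb D\subset\Phi(\mathbb D)$.
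Thus $\frac14\mathbb D$ is a full trap for $f_{1/6}$.
Since the M\"obius group is connected, the path can be continued to a map for which $\mathbb D$ is a full trap.

\medskip
{\em Step 2. Joining maps with a round trap.}
Suppose that $\mathbb D$ is a full trap for $q_0$ and $q_1$.
The maps $q\in\mathrm{Rat}_d$ for which $q(0)$ and all critical values are finite form the complement of a proper algebraic subset.
So $q_0$ and $q_1$ are joined by a path $q_\tau$ of such maps.
By compactness, there is $\rho>0$ such that the sets $q_\tau(\rho\overline{\mathbb D})$ and the critical values of $q_\tau$ are uniformly bounded.
For small $\eta>0$, the disc $\rho\mathbb D$ is then a full trap for every $\eta q_\tau$.
Finally, $\mathbb D$ is a full trap for $tq_0$ and $tq_1$ when $\eta\le t\le1$.
These three paths join $q_0$ to $q_1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:qc}]
The maps with fewer than $2d-2$ critical values form a proper algebraic subset of $\mathrm{Rat}_d$.
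Its complement $X$ in $S_d$ is open, dense and connected, and $G_d$ is dense in $X$ by Lemma \ref{lem:dense}.
For each $(m,n)$, the maps with a nontrivial relation $f^m(v)=f^n(w)$ between critical values therefore form a proper analytic subset of $X$.
The complement $G_d$ of these countably many subsets is connected.

For $f\in G_d$, the multiplier $\lambda$ of $p$ is nonzero.
Freeness then means that the Koenigs function sends the critical values to nonzero numbers which are distinct in $\mathbb C^*/\lambda^{\mathbb Z}$.
Hence $G_d$ is open.
The last claim follows from a theorem of McMullen and Sullivan \cite[Section 7]{McS}: in a holomorphic family of rational maps over a connected manifold, if all critical points are simple and have infinite, pairwise disjoint orbits, then all members are qc-conjugate on $\hC$.
\end{proof}

\section{A Cantor map which is not strongly Cantor}

The hypothesis of Theorem \ref{th:main} cannot be dropped.
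Kameyama's example is
$$f(z)=\frac12\Bigl(w+\frac1w\Bigr),\qquad w=2a(z^2-1).$$
Its critical values are $\pm1$, $f(0)$ and $\infty$, and $f(\pm1)=f(\infty)=\infty$.
The proof in \cite{Ka} follows the winding numbers mod $2$ about $\pm1$ through the iterated monodromy group.
We use their analytic counterpart, the branches of $\sqrt{z\pm1}$.

\begin{theorem}\label{th:ex}
Let $a=ic$ with $c\ge1.66$.
Then $f\in S_4$, and $f^2$ is s-Cantor, but $f$ is not s-Cantor.
\end{theorem}

\begin{proof}
If $|z^2-1|\ge1$, then $|f(z)|\ge c-1/(4c)>3/2$.
This applies when $|z|\ge3/2$ and when $z\in i\mathbb R$.
Moreover $f(\mathbb R)\subset i\mathbb R\cup\{\infty\}$.
So $f^2$ maps the set
$$Y=\{z\in\hC:|z|\ge3/2\}\cup[-3/2,-1]\cup[1,3/2]$$
into $\{|z|>3/2\}$, and $Y$ contains the critical values $\pm1,\infty,f(0),f^2(0)$ of $f^2$.
A thin smooth neighborhood of $Y$ is therefore a full trap for $f^2$.
By Proposition \ref{prop:full}, $f^2$ is s-Cantor and $f\in S_4$, with $p=\infty$.

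Suppose that $f^{-1}(\overline D)\subset\overline D$ for a closed disc $\overline D$ without critical values.
Then $\overline D\subset\mathbb C-\{\pm1\}$, and $J\subset\overline D$ by Montel's theorem.
For a holomorphic function $u$ on an open set $\Omega$ with $\overline D\subset\Omega\subset\mathbb C$, put
$$Tu(y)=\frac{\sqrt{-a}}2\sum_{f(z)=y}u(z)\,u(-z),$$
counting preimages with multiplicity.
As $f$ is even, $Tu$ is defined and holomorphic on the open set $\{y:f^{-1}(y)\subset\Omega\}$, which again lies between $\overline D$ and $\mathbb C$.

\medskip
Claim. If $u(z)^2=z+1$ or $u(z)^2=z-1$ identically near $\overline D$, then one of these two identities holds for $Tu$.

\medskip
Write the preimages of $y$ as $\pm z_1,\pm z_2$, where the numbers $w_k=2a(z_k^2-1)$ satisfy $w_1+w_2=2y$ and $w_1w_2=1$.
For $N_k=u(z_k)u(-z_k)$ we have $N_k^2=1-z_k^2=-w_k/(2a)$.
Hence
$$Tu(y)^2=-a(N_1+N_2)^2=y-2aN_1N_2,\qquad (2aN_1N_2)^2=w_1w_2=1.$$
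Since $\overline D$ is connected, the claim follows.

\medskip
Now let $u$ be a branch of $\sqrt{z+1}$ on a neighborhood $\Omega$ of $\overline D$.
Then $T^nu$ is holomorphic outside $f^n(\hC-\Omega)$.
These sets shrink to $\infty$, because $\hC-\Omega$ is a compact subset of $F$.
So for large $n$, the function $T^nu$ is holomorphic on a round disc containing $\overline D$ and $\pm1$.
By the claim and the identity theorem, its square is $z+1$ or $z-1$ on that disc.
This is impossible, as the square of a holomorphic function has no simple zero.
\end{proof}

\end{document}
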